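\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A^{(\lambda)}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Complemented sub-modules]{Complemented sub-modules of the Bergman module and Serre's problem for bounded holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ring $H^\infty(\D^n)$, $n\ge2$, has finitely generated projective modules that are not free. We deduce that the weighted Bergman module $\A(\D^n)$, $\lambda>0$, over the symmetric polynomials has a continuum of pairwise non-similar indecomposable direct summands, and that the similarity theorems of Sz.-Nagy--Foias and Kwon--Treil, as well as the operator form of Tolokonnikov's lemma, fail on the polydisc. The obstruction is a Chern form averaged over a flat of the Kobayashi metric. For periodic summands, the rank and the Chern classes are shown to be a complete set of similarity invariants. Finally, we prove that if $\Omega$ is a bounded convex domain and every finitely generated projective $H^\infty(\Omega)$-module is free, then $\Omega$ is Gromov hyperbolic.
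\end{abstract}

\maketitle

\section{Introduction}

For $\lambda>0$, let $\A(\D^n)$ be the Hilbert space of holomorphic functions on the polydisc with reproducing kernel $\prod_j(1-z_j\bar w_j)^{-\lambda}$. It is the Hardy space if $\lambda=1$ and a weighted Bergman space if $\lambda>1$. Biswas, Ghosh, Misra and Shyam Roy \cite{BGMS} view it as a module over the ring $\C[z]^{\Sn}$ of symmetric polynomials and study the orthogonal decomposition
\begin{equation}\label{dec}
\A(\D^n)=\bigoplus_{p\,\vdash n}\ \bigoplus_{i=1}^{\chi_p(1)}\mathbb P_p^{ii}\big(\A(\D^n)\big)
\end{equation}
furnished by the irreducible representations of the symmetric group. They ask whether the summands are minimal and how they can be told apart. The rank serves as their main invariant, and they propose the curvature as a finer one. The study is extended to reflection groups in \cite{BDGS}, and similarity of the summands is considered in \cite{BGNS}.

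Behind these questions is the hope that a Hilbert module of finite rank is built, in essentially one way, from indecomposable pieces that can be recognized geometrically. In one variable there is much to support this. Jiang, Guo and Ji \cite{JGJ} give a uniqueness theorem, up to similarity, for the decomposition of a Cowen--Douglas operator. By the Beurling--Lax theorem, $H^\infty(\D)$ is \emph{projective free}, that is, its finitely generated projective modules are free (see \cite{BS1}). Hence a direct summand of $\A(\D)\otimes\C^N$, $\lambda\ge1$, is similar to some $\A(\D)\otimes\C^r$. Sz.-Nagy and Foias \cite{SF} detect similarity to a shift through left invertibility of the characteristic function. Kwon and Treil \cite{KT}, and Douglas, Kwon and Treil \cite{DKT}, detect it through a curvature inequality.

In several variables, Douglas, Foias and Sarkar \cite{DFS}, working with the Drury--Arveson module, reduce the analogue of the Sz.-Nagy--Foias theorem to the structure of complemented sub-modules. Similarity criteria for tuples are studied in \cite{JJKX}. On the polydisc, with $n\ge2$, the corresponding questions are the following.
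\begin{enumerate}
\item Is $H^\infty(\D^n)$ projective free? Is every direct summand of $\A(\D^n)\otimes\C^N$ similar to some $\A(\D^n)\otimes\C^r$?
\item Is the decomposition of $\A(\D^n)$ into indecomposable modules over $\C[z]^{\Sn}$ unique up to similarity?
\item Which geometric invariants decide whether two summands are similar?
\end{enumerate}
The first is Serre's problem for bounded holomorphic functions. Its analogue has an affirmative answer for the polynomial ring (Quillen, Suslin), for the ring of all holomorphic functions on $\D^n$ \cite{Gra}, and for the polydisc algebra \cite{BS1}. We know of no earlier answer for $H^\infty(\D^n)$.

We answer (1) in the negative for all $n\ge2$ and $\lambda>0$ by an explicit family of $2\times2$ idempotents, see Theorem \ref{serre}. The answer to (2) is negative as well: although $\A(\D^n)$ has finite rank $n!$, it has a continuum of pairwise non-similar indecomposable summands, see Theorem \ref{sym}. The same idempotents show that the theorems of Sz.-Nagy--Foias and Kwon--Treil do not extend to the polydisc (Corollaries \ref{tolok} and \ref{kt}). We answer (3) for all summands of rank one of $\A(\D^n)\otimes\C^N$ when $\lambda\geq1$ (Proposition \ref{rankone}), and for periodic summands of any rank (Theorem \ref{class}).

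The cause of these phenomena lies in the large scale geometry of the domain. Theorem \ref{convex} shows that $H^\infty(\Omega)$ fails to be projective free for every bounded convex domain $\Omega$ that is not Gromov hyperbolic. This covers all bounded symmetric domains of rank at least two and all smoothly bounded convex domains with a point of infinite type.

The idea is as follows. A similarity is implemented by bounded holomorphic matrices, and these are Lipschitz in the Kobayashi metric. The Chern forms of similar summands therefore differ by the differential of a \emph{bounded} form. The bidisc contains squares of area $R^2$ and perimeter $4R$, and on such squares the differential of a bounded form has average tending to zero.

Forms with bounded primitives were used by Gromov \cite{Gro}, and averaged characteristic forms by Roe \cite{Roe}. The periodic idempotent from which we start is the two band model of Qi, Wu and Zhang \cite{QWZ}. Topological criteria for projective freeness, in terms of the maximal ideal space, are given by Brudnyi and Sasane \cite{BS1,BS2} and by Brudnyi, Rodman and Spitkovsky \cite{BRS}. For instance, the K\"unneth formula gives non-free modules over the injective tensor square of $H^\infty(\D)$. This does not settle (1), since such a module could become free over the larger ring $H^\infty(\D^2)$. Our argument needs no information about the maximal ideal space.

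We do not decide whether $H^\infty$ of the ball is projective free, nor the question of \cite{DFS} for the Drury--Arveson module, nor whether stably free modules over $H^\infty(\D^n)$ are free. Unitary equivalence of the summands in \eqref{dec} is not discussed here.

\section{Complemented sub-modules}

Let $\Omega\subset\C^n$ be a bounded domain. An \emph{analytic Hilbert module} on $\Omega$ is a Hilbert space $\cH$ of holomorphic functions with continuous point evaluations, in which $\C[z]$ is dense and acts boundedly by multiplication. We write $K_w$ for its kernel functions.

\begin{defn}
Two Hilbert modules are similar if there is a bounded invertible module map between them. A sub-module is complemented, or a direct summand, if it is the range of a bounded idempotent module map. A non-zero module is indecomposable if its only complemented sub-modules are $\{0\}$ and itself.
\end{defn}

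Let $P$ and $Q$ be idempotent matrices over $H^\infty(\Omega)$, possibly of different sizes. We write $P\sim Q$ if there are matrices $A,B$ over $H^\infty(\Omega)$ with
\begin{equation}\label{equiv}
BA=P,\qquad AB=Q,\qquad A=QAP,\qquad B=PBQ .
\end{equation}
This says that the projective modules defined by $P$ and $Q$ are isomorphic. Thus $H^\infty(\Omega)$ is projective free exactly when every idempotent is equivalent to a constant one. If the $N\times N$ idempotent $P$ is a multiplier of $\cH$, we put $\cH_P=P(\cH\otimes\C^N)$.

Let $\A_{\rm sym}(\D^n)$ be the space of symmetric functions in $\A(\D^n)$. It is the range of the averaging projection $\mathbb P_{(n)}$, and $\C[z]^{\Sn}$ is dense in it.

\begin{lem}\label{maps}
Let $\cH$ be an analytic Hilbert module over $\C[z]$, or the module $\A_{\rm sym}(\D^n)$ over $\C[z]^{\Sn}$. Every bounded module map $\cH\otimes\C^N\to\cH\otimes\C^M$ is multiplication by a bounded holomorphic matrix. In particular, every complemented sub-module of $\cH\otimes\C^N$ has the form $\cH_P$. Moreover:
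\begin{enumerate}
\item[(i)] If $\cH_P$ and $\cH_Q$ are similar, then $P\sim Q$. The converse holds if the matrices $A,B$ in \eqref{equiv} are multipliers of $\cH$.
\item[(ii)] If $P$ has rank one, then $\cH_P$ is indecomposable.
\end{enumerate}
\end{lem}

\begin{proof}
Given a module map $X$, define $A(z)v=\big(X(1\otimes v)\big)(z)$. Then $Xf=Af$ when $f$ has entries in the ring, and by density for every $f$. Hence $X^*(K_w\otimes v)=K_w\otimes A(w)^*v$. Since $1\in\cH$, we have $K_w\ne0$, and so $\|A(w)\|\le\|X\|$.

For (i), apply this to $XP$ and $X^{-1}Q$, where $X:\cH_P\to\cH_Q$ is the similarity. The converse is clear. For (ii), an endomorphism of $\cH_P$ is given by a matrix $A=PAP=(\tr A)P$. If it is idempotent, the holomorphic function $\tr A$ is identically $0$ or $1$.
\end{proof}

For $\lambda\ge1$, every bounded holomorphic function is a multiplier of $\A(\D^n)$. The next lemma lets us treat all $\lambda>0$ at once. Put $D_j=(1-z_j^2)\partial_j$ and $D_J=\prod_{j\in J}D_j$ for $J\subseteq\{1,\dots,n\}$. Let $\cB$ consist of the holomorphic functions $u$ on $\D^n$ such that $D_Ju$ is bounded for every $J$, including $J=\emptyset$. It is an algebra, and it contains $1/u$ whenever $u\in\cB$ is bounded away from zero.

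\begin{lem}\label{mult}
Every function in $\cB$ is a multiplier of $\A(\D^n)$, for every $\lambda>0$.
\end{lem}

\begin{proof}
In one variable, $\|\sum a_kz^k\|^2_\lambda\asymp\sum(k+1)^{1-\lambda}|a_k|^2$. So differentiation is bounded from $\A(\D)$ to $\mathbb A^{(\lambda+2)}(\D)$. The same is true of division by $1\pm z$, by Hardy's inequality
\[
\sum_k(k+1)^{-1-\lambda}\Big(\sum_{j\le k}|a_j|\Big)^2\le C_\lambda\sum_k(k+1)^{1-\lambda}|a_k|^2,
\]
and hence of division by $1-z^2$. Taking tensor products gives the upper bound for the integrals in
\[
\|f\|_\lambda^2\asymp\sum_J\int_{\D^n}|D_Jf|^2\prod_{j=1}^n\frac{(1-|z_j|^2)^\lambda}{|1-z_j^2|^2}\,dV .
\]
The lower bound holds for every holomorphic $f$, because the right side dominates a multiple of $\sum_J\|\partial_Jf\|^2_{\lambda+2}\asymp\|f\|^2_\lambda$. The lemma now follows from the Leibniz rule.
\end{proof}

We shall use the functions
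\[
a(\zeta)=\log(1-\zeta),\qquad b(\zeta)=\log(1+\zeta),\qquad\zeta\in\D .
\]
Their imaginary parts are bounded by $\pi/2$, and $(1-\zeta^2)a'$ and $(1-\zeta^2)b'$ are bounded. Suppose that the components of a map $s$ are linear combinations of the $a(z_j)$ and $b(z_j)$. By the chain rule, $F\circ s\in\cB$ whenever $F$ is holomorphic near the range of $s$ and each derivative of $F$ is bounded on that range.

\section{Chern forms}

Let $\kappa$ denote the Kobayashi metric of $\Omega$. Thus $\kappa(z;v)$ is the infimum of $1/r$, $r>0$, over holomorphic maps $\varphi:\D\to\Omega$ with $\varphi(0)=z$ and $\varphi'(0)=rv$. We write $L(\gamma)$ for the $\kappa$-length of a piecewise smooth curve. A $j$-form $\eta$ is \emph{bounded} if
\[
|\eta(v_1,\dots,v_j)|\le C\,\kappa(v_1)\cdots\kappa(v_j)
\]
at every point. By the Schwarz lemma, $dF$ is bounded if $F$ is holomorphic and has bounded imaginary part, and in particular if $F$ is bounded.

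For a smooth idempotent matrix $P$ on a manifold, put
\[
\omega_k(P)=\tr\big(P(dP)^{2k}\big),\qquad k\ge1 .
\]
Since $dP$ anticommutes with the involution $2P-I$, we have $d\omega_k(P)=\tr(dP)^{2k+1}=0$. Up to a non-zero constant, $\omega_k(P)$ represents the part of degree $2k$ of the Chern character of the range of $P$.

\begin{prop}\label{prim}
If $P\sim Q$ over $H^\infty(\Omega)$, then $\omega_k(Q)-\omega_k(P)=d\eta$ for some bounded form $\eta$.
\end{prop}

\begin{proof}
With $A,B$ as in \eqref{equiv}, define on $[0,\pi/2]\times\Omega$
\[
\widetilde P=\begin{pmatrix}P\cos t\\ A\sin t\end{pmatrix}\begin{pmatrix}P\cos t& B\sin t\end{pmatrix}.
\]
The product of the two factors in the opposite order is $P$, so $\widetilde P$ is idempotent. It equals $P\oplus0$ at $t=0$ and $0\oplus Q$ at $t=\pi/2$. As $\omega_k(\widetilde P)$ is closed, the homotopy formula gives the required identity with
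\[
\eta=\int_0^{\pi/2}\iota_{\partial_t}\,\omega_k(\widetilde P)\,dt .
\]
The integrand is a finite sum of traces of products. Each product contains $2k-1$ factors $d_z\widetilde P$, and its other factors are $\widetilde P$ and $\partial_t\widetilde P$. The matrices $\widetilde P$ and $\partial_t\widetilde P$ are bounded, and $\widetilde P$ is holomorphic in $z$. Hence $\eta$ is bounded.
\end{proof}

\subsection{A periodic idempotent}
For $x=(x_1,x_2)$, let
\[
\nu(x)=(\sin x_1,\ \sin x_2,\ \cos x_1+\cos x_2-1).
\]
Then $q:=\nu_1^2+\nu_2^2+\nu_3^2=1+2(1-\cos x_1)(1-\cos x_2)$, which is at least $1$ on $\R^2$. Fix $\delta>0$ such that $\re q>0$ whenever $|\im x_1|,|\im x_2|\le2\delta$. On this tube define
\begin{equation}\label{E}
E=\frac12\left(I+\frac1{\sqrt q}\begin{pmatrix}\nu_3&\nu_1-i\nu_2\\ \nu_1+i\nu_2&-\nu_3\end{pmatrix}\right).
\end{equation}
This is a holomorphic, $2\pi\Z^2$-periodic idempotent of rank one. It is an orthogonal projection when $x$ is real.

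The map $\hat\nu=\nu/\sqrt q$ from the real torus to the unit sphere takes the value $(0,0,1)$ only at $x=0$, and it is regular there. So it has degree $\pm1$. Since
\[
\omega_1(E)=\tfrac i2\,\hat\nu\cdot(\partial_1\hat\nu\times\partial_2\hat\nu)\,dx_1\wedge dx_2,
\]
the integral of $\omega_1(E)$ over the torus is $\pm2\pi i$. Expand $\omega_1(E)=\sum_{m\in\Z^2}c_me^{im\cdot x}\,dx_1\wedge dx_2$. Then $c_0\ne0$ and
\begin{equation}\label{beta}
\omega_1(E)=c_0\,dx_1\wedge dx_2+d\beta,\qquad
\beta=\sum_{m\ne0}c_me^{im\cdot x}\,\frac{m_1dx_2-m_2dx_1}{i|m|^2}.
\end{equation}
The coefficients of $\beta$ are bounded on the tube $T_\delta=\{|\im x_1|,|\im x_2|\le\delta\}$.

\begin{lem}\label{area}
Let $\Omega$ be simply connected and let $s,s':\Omega\to T_\delta$ be holomorphic. If $E\circ s\sim E\circ s'$, then there is a constant $C$ such that
\[
\Big|\oint_\gamma s_1\,ds_2-\oint_\gamma s_1'\,ds_2'\Big|\le C\,L(\gamma)
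\]
for every closed curve $\gamma$ in $\Omega$.
\end{lem}

\begin{proof}
By Proposition \ref{prim}, $\omega_1(E\circ s)-\omega_1(E\circ s')=d\eta$ with $\eta$ bounded. By \eqref{beta}, the form
\[
c_0(s_1\,ds_2-s_1'\,ds_2')+s^*\beta-s'^*\beta-\eta
\]
is closed, so its integral over $\gamma$ vanishes. The last three terms are bounded forms.
\end{proof}

\subsection{Serre's problem}
For $0\le\eps\le2\delta/(n\pi)$, define on $\D^n$
\begin{equation}\label{Peps}
S_\eps(z)=\eps\Big(\sum_{j=1}^na(z_j),\ \sum_{j=1}^nb(z_j)\Big)\in T_\delta,\qquad P_\eps=E\circ S_\eps .
\end{equation}
The entries of $P_\eps$ are symmetric and lie in $\cB$, and $P_0$ is constant. Recall that $H^\infty(\mathbb G_n)$, where $\mathbb G_n$ is the symmetrized polydisc, is the ring of symmetric functions in $H^\infty(\D^n)$.

\begin{thm}\label{serre}
Let $n\ge2$. No two of the idempotents $P_\eps$ are equivalent over $H^\infty(\D^n)$. Consequently:
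\begin{enumerate}
\item[(a)] Neither $H^\infty(\D^n)$ nor $H^\infty(\mathbb G_n)$ is projective free.
\item[(b)] For $\cH=\A(\D^n)$, $\lambda>0$, the direct summands $\cH_{P_\eps}$ of $\cH\oplus\cH$ are indecomposable and pairwise non-similar. Only $\cH_{P_0}$ is similar to $\cH$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the square
\[
z(u,v)=(1-e^{-u},\,-1+e^{-v},\,0,\dots,0),\qquad0\le u,v\le R,
\]
and let $\gamma_R$ be its boundary. We have $\kappa(\partial_uz)=1/(2-e^{-u})\le1$, and likewise for $v$. So $L(\gamma_R)\le4R$. With $h(u)=\log(2-e^{-u})$, the map $S_\eps$ restricts to $\eps\big(-u+h(v),\,-v+h(u)\big)$. By Stokes' theorem,
\[
\oint_{\gamma_R}(S_\eps)_1\,d(S_\eps)_2=\eps^2\int_0^R\!\!\int_0^R\big(1-h'(u)h'(v)\big)\,du\,dv=\eps^2\big(R^2-h(R)^2\big),
\]
and $0\le h\le\log2$. If $P_\eps\sim P_{\eps'}$, Lemma \ref{area} gives $|\eps^2-\eps'^2|\,R^2=O(R)$, so $\eps=\eps'$.

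All constant idempotents of rank one are equivalent to $P_0$, which proves (a). Part (b) follows from Lemmas \ref{maps} and \ref{mult}.
\end{proof}

Tolokonnikov's lemma states that a bounded holomorphic operator function on $\D$ with a bounded holomorphic left inverse can be completed, by adjoining columns, to an invertible one (see \cite{N}). By the theorem of Sz.-Nagy and Foias, the associated quotient of a vector valued Hardy module is then similar to a vector valued Hardy module. Both statements fail on the polydisc.

\begin{cor}\label{tolok}
Let $n\ge2$, $\lambda>0$, $\cH=\A(\D^n)$ and $\mathcal E=\C^2\otimes\ell^2$. There is a multiplier $\Theta$ of $\cH\otimes\mathcal E$, left invertible as a multiplier, with the following properties.
\begin{enumerate}
\item[(i)] The quotient $(\cH\otimes\mathcal E)/\Theta(\cH\otimes\mathcal E)$ is not similar to $\cH\otimes\mathcal F$ for any Hilbert space $\mathcal F$.
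\item[(ii)] There is no bounded holomorphic function $(\Theta\ \ \Xi)$, with values in the operators from some $\mathcal E\oplus\mathcal F$ to $\mathcal E$, that has a bounded inverse.
\end{enumerate}
\end{cor}

\begin{proof}
Let $P=P_\eps$ with $\eps>0$, and let $U$ be the unilateral shift on $\ell^2$. Put
\[
\Theta=(I-P)\otimes I+P\otimes U,\qquad\Psi=(I-P)\otimes I+P\otimes U^* .
\]
Then $\Psi\Theta=I$ and $\Pi:=I-\Theta\Psi=P\otimes(I-UU^*)$. So the quotient is similar to $\cH_P$. If it were similar to $\cH\otimes\mathcal F$, comparing the joint eigenspaces of the adjoints would give $\dim\mathcal F=1$, contrary to Theorem \ref{serre}.

Suppose that $(\Theta\ \ \Xi)$ has a bounded inverse, with rows $\Psi'$ and $Y$. Then $Y\Theta=0$, $Y\Xi=I_{\mathcal F}$ and $\Theta\Psi'+\Xi Y=I$. It follows that $Y=Y\Pi$ and $\Pi=\Pi\Xi Y$. Hence $Y(\Pi\Xi)=I_{\mathcal F}$ and $(\Pi\Xi)Y=\Pi$. This forces $\dim\mathcal F=1$ and $P\sim1$, again a contradiction.
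\end{proof}

\section{The action of the symmetric group}

Throughout this section, $\cH=\A(\D^n)$ is regarded as a module over $\C[z]^{\Sn}$, and
\[
\mathcal M_\eps=P_\eps\big(\A_{\rm sym}(\D^n)\otimes\C^2\big).
\]

\begin{thm}\label{sym}
Let $n\ge2$ and $\lambda>0$. The modules $\mathcal M_\eps$ are indecomposable and pairwise non-similar. For all sufficiently small $\eps$, the module $\mathcal M_\eps$ is similar to a direct summand of $\cH$. Consequently, $\cH$ has a continuum of decompositions into indecomposable sub-modules, no two of which agree up to order and similarity.
\end{thm}

The symmetric functions occur only once in \eqref{dec}, so Theorem \ref{serre} does not by itself place $\mathcal M_\eps$ inside $\cH$. For this we use a non-symmetric multiplier, supplied by the next lemma.

Let $\Gamma=\Gamma_1\cup\Gamma_2\subset\R^2/2\pi\Z^2$, where $\Gamma_1=\{x_2=0\}$ and $\Gamma_2=\{x_1=0\}$. The lines $\ker E(x)$, $x\in\Gamma$, trace two smooth curves in the projective line, so they do not fill it. Choose an orthonormal basis $v_0,v_1$ of $\C^2$ with $E(x)v_0\ne0$ for all $x\in\Gamma$. By compactness, there is $t>0$ such that $E(x)(v_0+\rho v_1)\ne0$ whenever $x\in\Gamma$ and $|\rho|\le2t$. For $x\in\C^2$, define
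\[
\rho(x)=t(\cos x_2-\cos x_1),\qquad v(x)=v_0+\rho(x)v_1,\qquad v^\sharp(x)=v_0^*+\rho(x)v_1^* .
\]
The column $v$ and the row $v^\sharp$ are entire, and $v^\sharp=v^*$ on $\R^2$.

\begin{lem}\label{W}
The function
\[
W(y^1,\dots,y^n)=\sum_{j=1}^nv^\sharp(y^j)\,E(y^1+\dots+y^n)\,v(y^j)
\]
is strictly positive on $\Gamma^n$.
\end{lem}

\begin{proof}
Put $x=y^1+\dots+y^n$. On $\Gamma^n$ we have $W=\sum_j\|E(x)v(y^j)\|^2$. If this vanishes, all the $v(y^j)$ lie on the line $\ker E(x)$, so all the $\rho(y^j)$ are equal. Now $\rho$ is positive on $\Gamma_1\setminus\{0\}$, negative on $\Gamma_2\setminus\{0\}$, and zero at $0$. Hence the $y^j$ all lie in $\Gamma_1$ or all lie in $\Gamma_2$. These are subgroups, so $x\in\Gamma$. Then $E(x)v(y^1)\ne0$ by the choice of $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
The first assertion follows from Lemma \ref{maps}, applied to $\A_{\rm sym}(\D^n)$, and Theorem \ref{serre}.

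Put $y(\zeta)=\eps\big(a(\zeta),b(\zeta)\big)$, so that $S_\eps(z)=\sum_jy(z_j)$. For $\zeta\in\D$, one of $|1-\zeta|$ and $|1+\zeta|$ lies in $[1,2]$. Therefore $y(\zeta)$ is within $4\eps$ of $\Gamma$ in $\C^2/2\pi\Z^2$. By Lemma \ref{W} and compactness, for small $\eps$ the symmetric function
\[
w(z)=W\big(y(z_1),\dots,y(z_n)\big)
\]
is bounded away from zero on $\D^n$. Thus $1/w\in\cB$. The entries of $V_j(z)=v(y(z_j))$ and $V_j^\sharp(z)=v^\sharp(y(z_j))$ also lie in $\cB$. By Lemma \ref{mult}, the maps
\begin{align*}
X&:\mathcal M_\eps\to\cH,& Xh&=V_1^\sharp h,\\
Y&:\cH\to\mathcal M_\eps,& Yf&=\frac nw\,P_\eps\,\mathbb P_{(n)}(V_1f)
\end{align*}
are bounded, where $\mathbb P_{(n)}$ acts on each component. Both commute with multiplication by symmetric polynomials.

Since $P_\eps$ has rank one, $P_\eps MP_\eps=\tr(P_\eps M)P_\eps$ for every matrix $M$. For $h\in\mathcal M_\eps$, which is symmetric and satisfies $P_\eps h=h$, we obtain
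\[
YXh=\frac1w\,P_\eps\Big(\sum_jV_jV_j^\sharp\Big)P_\eps h=\frac1w\Big(\sum_jV_j^\sharp P_\eps V_j\Big)h=h .
\]
So $XY$ is an idempotent module map on $\cH$, and its range is similar to $\mathcal M_\eps$.

By \cite[Theorem 2.4]{BGMS}, $\cH$ is locally free of rank $n!$ on the connected set of points of $\mathbb G_n$ with $n!$ preimages in $\D^n$. The fibres are spanned by the kernel functions at these preimages, so together they span a dense subspace of $\cH$. The adjoint of a non-zero idempotent module map therefore acts on the fibres with constant positive rank. It follows that a decomposition of $\cH$ has at most $n!$ non-zero terms, and that every direct summand splits into indecomposable ones. Each $\mathcal M_\eps$ with $\eps$ small occurs, up to similarity, in some decomposition into indecomposable sub-modules, and each decomposition contains at most $n!$ of them. This proves the last assertion.
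\end{proof}

\section{Similarity invariants}

We return to $\cH=\A(\D^n)$ as a module over $\C[z]$.

\subsection{Summands of rank one}
Let $P$ be an $N\times N$ idempotent multiplier of rank one. Holomorphic line bundles on $\D^n$ are trivial, so $P=fg$ with a holomorphic column $f$ and a holomorphic row $g$ satisfying $gf=1$. Neither $f$ nor $g$ need be bounded, but
\begin{equation}\label{fg}
1\le\|f\|\,\|g\|=\|P\|\le C .
\end{equation}
The quotient module $\mathcal Q_P=(\cH\otimes\C^N)/\cH_{I-P}$ is similar to $\cH_P$. The joint eigenspaces of its adjoint are spanned by the vectors $K_w\otimes g(w)^*$. Hence, up to the usual normalizing constant, the curvature forms of $\mathcal Q_P$ and $\cH$ differ by
\[
\theta_P=i\partial\bar\partial\log\|g\|^2\ge0 .
\]

\begin{prop}\label{rankone}
Let $\lambda\ge1$, and let $P,Q$ be idempotents of rank one over $H^\infty(\D^n)$. Then $\cH_P$ and $\cH_Q$ are similar if and only if $\theta_P-\theta_Q=i\partial\bar\partial\psi$ for a bounded real function $\psi$.
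\end{prop}

\begin{proof}
Write $P=fg$ and $Q=f'g'$. The holomorphic solutions of \eqref{equiv} are $A=uf'g$ and $B=u^{-1}fg'$, where $u$ is holomorphic and has no zeros. By \eqref{fg}, both are bounded exactly when $\log|u|^2+\log\|g\|^2-\log\|g'\|^2$ is bounded. The functions $\log|u|^2$ are precisely the real pluriharmonic functions on $\D^n$. Now apply Lemma \ref{maps}.
\end{proof}

On the disc an inequality is enough. For positive integers $\lambda$, the theorems of \cite{KT,DKT} say that a rank one quotient of $\A(\D)\otimes\C^N$ of the above kind is similar to $\A(\D)$ if and only if its curvature difference $\theta$ satisfies $\theta\le i\partial\bar\partial\psi$ for some bounded subharmonic $\psi$.

\begin{cor}\label{kt}
Let $n\ge2$, $\lambda>0$ and $P=P_\eps$ with $\eps>0$. Then $0\le\theta_P\le i\partial\bar\partial\psi$ for a bounded plurisubharmonic function $\psi$, but $\mathcal Q_P$ is not similar to $\cH$.
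\end{cor}

\begin{proof}
Take $\psi=\log\|f\|^2+\log\|g\|^2$. Both terms are plurisubharmonic, and the sum is bounded by \eqref{fg}. The last assertion is Theorem \ref{serre}(b).
\end{proof}

\subsection{Periodic summands}
The coordinates $x_j=b(z_j)-a(z_j)$ identify $\D^n$ with the tube $\{|\im x_j|<\pi/2\}$. Let $\Lambda\subset\R^n$ be a lattice. We call an idempotent matrix \emph{$\Lambda$-periodic} if it is holomorphic on a tube $\{|\im x_j|<\tau\}$ with $\tau>\pi/2$ and is invariant under translation by $\Lambda$. Such an idempotent $P$ has entries in $\cB$. Its range defines a complex vector bundle $\mathcal V_P$ on the torus $\R^n/\Lambda$.

We use Grauert's theorem \cite{Gra} in the following form. On a Stein manifold, every topological complex vector bundle has a holomorphic structure, and holomorphic vector bundles that are topologically isomorphic are holomorphically isomorphic.

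\begin{thm}\label{class}
Let $\lambda>0$, and let $P,Q$ be $\Lambda$-periodic idempotents. Then $\cH_P$ and $\cH_Q$ are similar if and only if $\mathcal V_P$ and $\mathcal V_Q$ have the same rank and the same Chern classes. Every complex vector bundle on $\R^n/\Lambda$ is isomorphic to some $\mathcal V_P$.
\end{thm}

The bundles themselves need not be isomorphic. The following standard fact accounts for this.

\begin{lem}\label{cover}
Two complex vector bundles on a torus with the same rank and the same Chern classes become isomorphic after pulling back by multiplication by some positive integer.
\end{lem}

\begin{proof}
Let $r$ be the rank. The Chern classes define a map $BU(r)\to\prod_{j=1}^rK(\Z,2j)$, which is a rational equivalence of simply connected spaces of finite type. Its homotopy fibre $F$ is simply connected and has finite homotopy groups. The two classifying maps are, up to homotopy, lifts of one map. The successive obstructions to a homotopy between these lifts lie in the groups $H^j(\R^n/\Lambda;\pi_jF)$, $2\le j\le n$. Multiplication by $m$ on the torus acts on the $j$-th group as multiplication by $m^j$. So the obstructions can be removed one after another.
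\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Suppose that $\cH_P$ and $\cH_Q$ are similar. Then $P\sim Q$, so the ranks agree, and $\omega_k(Q)-\omega_k(P)=d\eta$ with $\eta$ bounded. Each point of $\R^n$ is the centre of a polydisc of radius $\pi/2$ in the tube. Hence the restriction of $\eta$ to $\R^n$ has bounded coefficients, and the coefficients of $d\eta$ have averages $O(1/R)$ over $[-R,R]^n$. The periodic closed form $\omega_k(Q)-\omega_k(P)$ thus has mean zero, so it is exact on the torus. This holds for each $k$, so the real Chern characters agree. The cohomology of a torus has no torsion, and therefore the Chern classes agree.

Conversely, suppose that the ranks and the Chern classes agree. By Lemma \ref{cover}, the ranges of $P$ and $Q$ are topologically isomorphic over $\R^n/m\Lambda$ for some $m$. This torus is a deformation retract of the Stein manifold $\{|\im x_j|<\tau\}/m\Lambda$, where $\tau>\pi/2$ is chosen to suit both $P$ and $Q$. By Grauert's theorem, the ranges are holomorphically isomorphic there. This gives solutions $A,B$ of \eqref{equiv} that are holomorphic and $m\Lambda$-periodic on the larger tube. Their entries lie in $\cB$, so $\cH_P$ and $\cH_Q$ are similar.

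Finally, a bundle on the torus extends to a holomorphic bundle on the Stein manifold $\C^n/\Lambda$. By Cartan's Theorem A, finitely many global sections generate it over the relatively compact Stein domain $\{|\im x_j|<2\}/\Lambda$. By Theorem B, the resulting surjection from a trivial bundle splits. This yields the idempotent $P$.
\end{proof}

\section{Convex domains}

We now show that the failure of projective freeness does not depend on a product structure.

\begin{thm}\label{convex}
Let $\Omega\subset\C^n$ be a bounded convex domain whose Kobayashi distance is not Gromov hyperbolic. Then there is a $2\times2$ idempotent $P$ of rank one over $H^\infty(\Omega)$ that is not equivalent to a constant. In particular, $H^\infty(\Omega)$ is not projective free, and $\mathbb A^2(\Omega)\oplus\mathbb A^2(\Omega)$ has an indecomposable direct summand of rank one that is not similar to the Bergman module $\mathbb A^2(\Omega)$.
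\end{thm}

The first step turns triviality of idempotents into a linear isoperimetric inequality.

\begin{lem}\label{iso}
Let $\Omega$ be a bounded simply connected domain. Suppose that every $2\times2$ idempotent of rank one over $H^\infty(\Omega)$ is equivalent to a constant. Then there is a constant $C$ such that
\begin{equation}\label{isop}
\Big|\oint_\gamma s_1\,ds_2\Big|\le C\,\|\im s_1\|_\infty\,\|\im s_2\|_\infty\,L(\gamma)
\end{equation}
for all closed curves $\gamma$ and all holomorphic functions $s_1,s_2$ with bounded imaginary parts.
\end{lem}

\begin{proof}
Fix $z_0\in\Omega$. The holomorphic functions $s$ with $\re s(z_0)=0$ and bounded imaginary part form a real Banach space under the norm $\|\im s\|_\infty$. For each non-constant closed curve $\gamma$,
\[
B_\gamma(s_1,s_2)=L(\gamma)^{-1}\oint_\gamma s_1\,ds_2
\]
is a continuous real bilinear map on this space. The integral is unchanged when constants are added to $s_1$ and $s_2$.

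Given $s=(s_1,s_2)$, choose $\eps>0$ such that $\eps s$ takes values in $T_\delta$. By hypothesis, $E\circ(\eps s)\sim E(0)$. Lemma \ref{area} then shows that $\sup_\gamma|B_\gamma(s_1,s_2)|<\infty$. Two applications of the uniform boundedness principle give \eqref{isop}.
\end{proof}

The second ingredient is a theorem of Zimmer \cite{Z2}. \emph{If a bounded convex domain $\Omega$ is not Gromov hyperbolic, then there are invertible complex affine maps $A_k$ such that the domains $\Omega_k=A_k\Omega$ converge, in the local Hausdorff topology, to a convex domain $\Omega_\infty$ that contains no complex affine line and has a non-degenerate complex affine disc in its boundary.}

We use two properties of this convergence. A compact subset of $\Omega_\infty$ lies in $\Omega_k$ for large $k$. A compact set disjoint from $\overline{\Omega}_\infty$ is disjoint from $\Omega_k$ for large $k$.

\begin{proof}[Proof of Theorem \ref{convex}]
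Suppose that there is no such $P$. Then \eqref{isop} holds on $\Omega$, and hence on every $\Omega_k$ with the same constant. We shall contradict this.

\emph{The configuration.} After a translation, the disc in $\partial\Omega_\infty$ is centred at $0$. The complex line through this disc meets $\overline\Omega_\infty$ in a closed convex set. This set is not the whole line, and it has $0$ as a relative interior point. Let $y$ be one of its relative boundary points. Then $(1+\alpha)y\notin\overline\Omega_\infty$ for every $\alpha>0$. Fix $x\in\Omega_\infty$ and $r>0$ such that the closed ball $\overline B(x,r)$ lies in $\Omega_\infty$ and $\zeta y\in\overline\Omega_\infty$ for $|\zeta|\le r$. Let $R>1$, and put $\alpha=e^{-R}$ and $y'=(1+\alpha)y$.

\emph{The functions.} Choose points $q_k\notin\Omega_k$ with $q_k\to0$. By separation, there are complex affine functions $\ell_{1,k}$ with
\[
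\ell_{1,k}(q_k)=0,\qquad\re\ell_{1,k}>0\ \text{ on }\Omega_k,
\]
whose linear parts have norm one. A closed ball about $y'$, of some radius $r'>0$, is disjoint from $\Omega_k$ for large $k$. So there are also complex affine functions $\ell_{2,k}$ with
\[
\ell_{2,k}(y')=0,\qquad\re\ell_{2,k}\ge r'\ \text{ on }\Omega_k,
\]
whose linear parts have norm one. Pass to a subsequence along which $\ell_{j,k}\to\ell_j$.

The function $\ell_1$ is linear and has positive real part on $\Omega_\infty$. Since $\re\ell_1(\zeta y)\ge0$ for $|\zeta|\le r$, we have $\ell_1(y)=0$. Also $\re\ell_2\ge r'$ on $\overline\Omega_\infty$ and $\ell_2(y')=0$, which gives
\begin{equation}\label{l2}
\ell_2\big((1-v)y\big)=\ell_2(0)\,\frac{\alpha+v}{1+\alpha}.
\end{equation}
Put $s_j=\log\ell_j$ and $s_{j,k}=\log\ell_{j,k}$. The imaginary parts of these functions are bounded by $\pi/2$ on $\Omega_\infty$ and $\Omega_k$, respectively.

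\emph{The curve.} For $0<\tau<1$, consider the compact surface
\[
z(u,v)=ux+(1-u)(1-v)y,\qquad\alpha\tau\le u\le\tau,\quad\alpha\le v\le1,
\]
and let $\gamma$ be its boundary. By convexity, $\Omega_\infty$ contains the closed ball of radius $ur$ about $z(u,v)$. It also contains the points
\[
z(u,v)+(1-u)v\zeta y,\qquad|\zeta|\le r .
\]
As $(u,v)$ varies, these balls and discs fill a compact subset of $\Omega_\infty$, which lies in $\Omega_k$ for large $k$. So, in the Kobayashi metric of $\Omega_k$,
\[
\kappa(\partial_uz)\le\frac{|x|+|y|}{ru},\qquad\kappa(\partial_vz)\le\frac1{rv}.
\]
Hence $L(\gamma)\le C'R$ in $\Omega_k$, where $C'=2(|x|+|y|+1)/r$. Apply \eqref{isop} to $s_{1,k}$ and $s_{2,k}$, and let $k\to\infty$. We obtain
\begin{equation}\label{upper}
\Big|\oint_\gamma s_1\,ds_2\Big|\le\frac{\pi^2}4\,CC'R,
\end{equation}
where $C$ and $C'$ do not depend on $R$ or $\tau$.

\emph{The area.} On the surface, $s_1=\log u+\log\ell_1(x)$. By Stokes' theorem,
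\[
\oint_\gamma s_1\,ds_2=\int_{\alpha\tau}^{\tau}\Big(s_2\big(z(u,1)\big)-s_2\big(z(u,\alpha)\big)\Big)\frac{du}u .
\]
By \eqref{l2}, the expression in parentheses tends to $\log\frac{1+\alpha}{2\alpha}\ge R-\log2$ as $u\to0$. So the integral has modulus at least $R(R-1)$ when $\tau$ is small. For large $R$, this contradicts \eqref{upper}. Thus $P$ exists.

Since $\Omega$ is bounded and convex, the polynomials are dense in $\mathbb A^2(\Omega)$. Every bounded holomorphic function is a multiplier of this space. The statement about the Bergman module now follows from Lemma \ref{maps}.
\end{proof}

\begin{cor}
The conclusions of Theorem \ref{convex} hold for each of the following:
\begin{enumerate}
\item[(a)] a bounded convex domain with a complex affine disc in its boundary, in particular a bounded symmetric domain of rank at least two in its Harish-Chandra realization;
\item[(b)] a bounded convex domain with $C^\infty$ boundary that is not of finite type.
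\end{enumerate}
\end{cor}

\begin{proof}
In case (a), the proof above applies with $\Omega_k=\Omega_\infty=\Omega$. For (b), Zimmer \cite{Z1} proved that a smoothly bounded convex domain is Gromov hyperbolic if and only if it is of finite type.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGS} S. Biswas, S. Datta, G. Ghosh and S. Shyam Roy, \emph{Reducing submodules of Hilbert modules and Chevalley--Shephard--Todd theorem}, arXiv:1811.06205.

\bibitem{BGMS} S. Biswas, G. Ghosh, G. Misra and S. Shyam Roy, \emph{Reducing sub-modules of the Bergman module $\mathbb A^{(\lambda)}(\mathbb D^n)$ under the action of the symmetric group}, arXiv:1707.02956v1.

\bibitem{BGNS} S. Biswas, G. Ghosh, E. K. Narayanan and S. Shyam Roy, \emph{Contractive Hilbert modules on quotient domains}, arXiv:2409.11101.

\bibitem{BRS} A. Brudnyi, L. Rodman and I. M. Spitkovsky, \emph{Projective free algebras of continuous functions on compact abelian groups}, J. Funct. Anal. 259 (2010).

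\bibitem{BS1} A. Brudnyi and A. Sasane, \emph{Sufficient conditions for the projective freeness of Banach algebras}, J. Funct. Anal. 257 (2009).

\bibitem{BS2} A. Brudnyi and A. Sasane, \emph{Projective freeness and Hermiteness of complex function algebras}, Canad. Math. Bull. 66 (2023).

\bibitem{DFS} R. G. Douglas, C. Foias and J. Sarkar, \emph{Resolutions of Hilbert modules and similarity}, J. Geom. Anal. 22 (2012).

\bibitem{DKT} R. G. Douglas, H.-K. Kwon and S. Treil, \emph{Similarity of $n$-hypercontractions and backward Bergman shifts}, J. London Math. Soc. 88 (2013).

\bibitem{Gra} H. Grauert, \emph{Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen}, Math. Ann. 135 (1958).

\bibitem{Gro} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991).

\bibitem{JJKX} K. Ji, S. Ji, H.-K. Kwon and J. Xu, \emph{The Cowen--Douglas theory for operator tuples and similarity}, arXiv:2210.00209.

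\bibitem{JGJ} C. Jiang, X. Guo and K. Ji, \emph{$K$-group and similarity classification of operators}, J. Funct. Anal. 225 (2005).

\bibitem{KT} H.-K. Kwon and S. Treil, \emph{Similarity of operators and geometry of eigenvector bundles}, Publ. Mat. 53 (2009).

\bibitem{N} N. K. Nikolski, \emph{Treatise on the Shift Operator}, Springer, 1986.

\bibitem{QWZ} X.-L. Qi, Y.-S. Wu and S.-C. Zhang, \emph{Topological quantization of the spin Hall effect in two-dimensional paramagnetic semiconductors}, Phys. Rev. B 74 (2006).

\bibitem{Roe} J. Roe, \emph{An index theorem on open manifolds. I}, J. Differential Geom. 27 (1988).

\bibitem{SF} B. Sz.-Nagy and C. Foias, \emph{On the structure of intertwining operators}, Acta Sci. Math. (Szeged) 35 (1973).

\bibitem{Z1} A. Zimmer, \emph{Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type}, Math. Ann. 365 (2016).

\bibitem{Z2} A. Zimmer, \emph{Subelliptic estimates from Gromov hyperbolicity}, Adv. Math. 402 (2022).

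\end{thebibliography}

\end{document}
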